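\documentclass[11pt]{article}
\usepackage{times,fullpage,booktabs,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dhel}{d_{\mathrm H}}
\newcommand{\dkl}{d_{\mathrm{KL}}}
\newcommand{\dchi}{d_{\chi^2}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\E}{\mathrm E}
\newcommand{\poi}{\mathrm{Poi}}
\newcommand{\Rid}{R_{\mathrm{id}}}
\newcommand{\Rcl}{R_{\mathrm{cl}}}
\allowdisplaybreaks

\title{Testing Product Distributions in Hellinger Distance:\\
Optimal Bounds for Every Tolerance and Confidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

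\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the sample complexity of tolerant
\emph{identity} and \emph{closeness testing} in Hellinger distance for product
distributions over $\Sigma^n$. Write $K=n|\Sigma|$. For constant error probability
and thresholds in a fixed ratio, Bhattacharyya, Gayen, Kandasamy and Vinodchandran
(ALT '21) gave a $\chi^2$-tolerant identity tester with $O(\sqrt K/\eps^2)$ samples
and a Hellinger-tolerant closeness tester with $O(K/\eps^2)$ samples. We prove
matching upper and lower bounds in the dimension, the alphabet size, both thresholds
and the error probability $\delta$, with tolerance measured in $\chi^2$, KL or
Hellinger distance. In particular, the first problem has complexity
$\Theta\big((\sqrt{K\log(1/\delta)}+\log(1/\delta))/\eps^2\big)$, and the second has
complexity $\Theta(K/(\eps^2\log K))$ for constant $\delta$. For Hellinger tolerance,
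a single formula covers all thresholds $0\le\eps_1<\eps_2\le1$, however close or far
apart they are.
\end{abstract}

\section{Introduction}

This paper asks exactly how many samples it takes to decide whether two product
distributions are close, or far in Hellinger distance. In \emph{identity testing},
one distribution $Q$ is described to the tester and the other, $P$, is seen through
samples. In \emph{closeness testing}, both are seen through samples. A
\emph{tolerant} tester must accept all pairs within distance $\eps_1$ and reject all
pairs beyond distance $\eps_2$, and it may err with probability $\delta$.

Without assumptions on $P$ and $Q$, these tasks need exponentially many samples on
the domain $\Sigma^n$. For product distributions the relevant size is the number of
parameters, about $K=n|\Sigma|$. Canonne et al.~\cite{CDKS} and Daskalakis and
Pan~\cite{DP} studied the non-tolerant problems over a binary alphabet.
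Bhattacharyya, Gayen, Kandasamy and Vinodchandran~\cite{BGKV} took up tolerance and
general alphabets. Their two main upper bounds are a $\chi^2$-tolerant identity
tester with $O(\sqrt K/\eps^2)$ samples and a Hellinger-tolerant closeness tester
with $O(K/\eps^2)$ samples. Both are for $\eps_2=\eps$, $\eps_1=\eps/3$ and
$\delta=1/3$. The second tester learns both distributions, and the accompanying
lower bound is $\Omega(n/\log n)$ for a constant $\eps$.

This leaves three questions. Is Hellinger-tolerant testing cheaper than learning?
How does its cost vary with $\eps_1$ and $\eps_2$? Can high confidence be had for
less than the cost of repetition? We answer all three with tight bounds.

\subsection{Our Contributions}

Let $H=\sqrt2\,\dhel$ be the Hellinger distance, normalized as in~\cite{BGKV}. The
`no' case is always $H(P,Q)>\eps_2$. The `yes' case is one of
$\dchi(P,Q)\le\eps_1^2$, $\dkl(P,Q)\le\eps_1^2$ and $H(P,Q)\le\eps_1$. Throughout,
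\[
\ell=|\Sigma|,\quad K=n\ell,\quad k=\ln(1/\delta),\quad \eps=\eps_2,\quad
\gamma=\eps_2-\eps_1,\quad r=(\eps_1/\eps_2)^2 .
\]
Our bounds are expressed through the quantities
\begin{equation}\label{eq:R}
\begin{gathered}
\Rid=k+\sqrt{Kk},\qquad
\Rcl=k+\min\big\{K^{3/4}k^{1/4},\ K^{2/3}(nk/\eps^2)^{1/3}\big\},\\
\Psi(M,R)=R+\frac{M}{\ln(2+M/R)} .
\end{gathered}
\end{equation}
The quantities $\Rid/\eps^2$ and $\Rcl/\eps^2$ turn out to be the non-tolerant
complexities, and the second term of $\Psi$ is the cost of tolerance.
Tables~\ref{tab:id} and~\ref{tab:cl} list the results.

\begin{table}[h]
\centering
\caption{Identity testing against $H(P,Q)>\eps$. The bounds of \cite{BGKV} are for
$\delta=1/3$ and $\eps_1=\eps/3$, and their $\Omega(n/\log n)$ bounds are for constant
$\eps$. Our $\chi^2$ and KL rows hold for all $\eps_1\le\eps/2$, and our Hellinger
row for all $\eps_1<\eps$.}\label{tab:id}
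\begin{tabular}{lll}
\toprule
`Yes' case & \cite{BGKV} & This paper\\\midrule
$\dchi\le\eps_1^2$ & $\Theta(\sqrt K/\eps^2)$ & $\Theta(\Rid/\eps^2)$\\
$\dkl\le\eps_1^2$ & $O(K/\eps^2)$, $\Omega(n/\log n)$ &
 $\Theta\big(\Psi(rK/\ln(1/r),\Rid)/\eps^2\big)$\\
$H\le\eps_1$ & $O(K/\eps^2)$, $\Omega(n/\log n)$ &
 $\Theta\big(\Psi(rK,\Rid)/\gamma^2\big)$\\\bottomrule
\end{tabular}
\end{table}

\begin{table}[h]
\centering
\caption{Closeness testing against $H(P,Q)>\eps$, with the same conventions.}
\label{tab:cl}
\begin{tabular}{lll}
\toprule
`Yes' case & \cite{BGKV} & This paper\\\midrule
$P=Q$ & $O(K^{3/4}/\eps^2)$ & $\Theta(\Rcl/\eps^2)$\\
$\dchi\le\eps_1^2$ or $\dkl\le\eps_1^2$ & $O(K/\eps^2)$, $\Omega(n/\log n)$ &
 $\Theta\big(\Psi(rK,\Rcl)/\eps^2\big)$\\
$H\le\eps_1$ & $O(K/\eps^2)$, $\Omega(n/\log n)$ &
 $\Theta\big(\Psi(rK,\Rcl)/\gamma^2\big)$\\\bottomrule
\end{tabular}
\end{table}

\subsubsection*{Identity testing: $P$ unknown and $Q$ given}
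\begin{itemize}
\item[-] Repeating the $\chi^2$-tolerant tester of \cite{BGKV} costs
$O(k\sqrt K/\eps^2)$ samples. We obtain the optimal $(\sqrt{Kk}+k)/\eps^2$.
\item[-] For constant $\delta$, the same number of samples tolerates Hellinger
distance $\eps K^{-1/4}$, or KL divergence $\eps^2K^{-1/2}\log K$. Both limits are
sharp up to constants.
\item[-] For constant $\delta$ and $\eps_1\ge\eps_2/3$, Hellinger tolerance costs
$\Theta(K/(\gamma^2\log K))$ samples, no matter how small the gap $\gamma$ is.
\end{itemize}

\subsubsection*{Closeness testing: $P$ and $Q$ unknown}
\begin{itemize}
\item[-] At the parameters of \cite{BGKV}, all three kinds of tolerance cost
$\Theta(K/(\eps^2\log K))$ samples. This improves both their upper and their lower
bound.
\item[-] The three kinds of tolerance have the same cost for every
$\eps_1\le\eps_2/2$. For identity testing they have three different costs.
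\item[-] The non-tolerant bound $K^{3/4}/\eps^2$ of \cite{BGKV} is optimal exactly
when $\ell=O(n^3/\eps^8)$. We improve it for larger alphabets.
\end{itemize}

Since $\dtv\le H$, all our upper bounds also hold against $\dtv(P,Q)>\eps$. We do not
determine the complexity of those easier problems.

\subsubsection*{Techniques}
Chi-squared type statistics see the Hellinger contribution of a symbol only if the
symbol is expected to appear at least once. We multiply such a statistic by an
explicit correction, built from the function $\sin\sqrt{Lz}/\sqrt{Lz}$. This lowers
the limit from $1$ to $1/L$ and increases the noise by a factor $e^{O(L)}$. The same
function gives an estimator of $\sqrt\lambda$ from a $\poi(\lambda)$ count, which we
use when the thresholds are close. Both statistics have exponential tails, so no
repetition is needed. Apart from a two-point bound, all our lower bounds come from
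one pair of priors.

\subsection{Related Work}

The case $n=1$ is that of unstructured distributions. There, $\chi^2$-tolerance was
introduced by Acharya, Daskalakis and Kamath~\cite{ADK}. Daskalakis, Kamath and
Wright~\cite{DKW} classified pairs of distances at a fixed ratio of thresholds, with
near-linear bounds for constant $\eps$. Their non-tolerant Hellinger closeness
tester and the lower bound of Diakonikolas and Kane~\cite{DK} give $\Rcl/\eps^2$ for
$n=1$ and constant $\delta$. Canonne, Jain, Kamath and Li~\cite{CJKL} found the
dependence on both thresholds in total variation up to a logarithmic factor, and
asked about other distances. The optimal dependence on $\delta$ for non-tolerant
testing in total variation is due to Diakonikolas et al.~\cite{DGPP,DGKPP}. Han, Jiao
and Weissman~\cite{HJW} estimated $\dhel^2$ by polynomial approximation, with
guarantees on the worst-case additive error.

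We use several ideas from earlier work. The base statistic $Z$ of
Section~\ref{sec:stat} comes from closeness testing~\cite{ADJOPS,CDVV}. Polynomial
approximation and moment matching as the source of a logarithmic saving go back
to~\cite{VV,JVHW,WY}, and moment matching with unequal thresholds appears
in~\cite{CJKL}. Hiding a difference among heavy symbols common to $P$ and $Q$ is the
usual device for closeness lower bounds~\cite{CDVV,DK}. Coordinate-wise
Poissonization, and the binary case of the embedding in Section~\ref{sec:lb}, are
from~\cite{CDKS,BGKV}.

\section{Preliminaries and Formal Statements of Results}

The letters $c$ and $C$ denote positive universal constants that may change between
occurrences, and $\lesssim$ hides such a constant.

\begin{definition}
For distributions $P=(p_x)$ and $Q=(q_x)$, the affinity is
$\BC(P,Q)=\sum_x\sqrt{p_xq_x}$, and
\[
H^2=2\dhel^2=2(1-\BC),\qquad \dkl=\sum_xp_x\ln\frac{p_x}{q_x},\qquad
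\dchi=\sum_x\frac{(p_x-q_x)^2}{q_x}.
\]
\end{definition}

\begin{fact}[folklore]\label{fact:dist}
We have $\dtv^2\le H^2\le\dkl\le\dchi$ and $1-\BC\le\dtv\le\sqrt{1-\BC^2}$. Over the
coordinates of product distributions, $\BC$ and $1+\dchi$ are multiplicative and
$\dkl$ is additive.
\end{fact}

\subsection{Formal Statements of Main Results}

In all three theorems, $P$ and $Q$ are product distributions over $\Sigma^n$, with
$n\ge1$, $\ell\ge2$, $0\le\eps_1<\eps_2\le1$ and $0<\delta\le1/3$. The sample
complexity is the least number of samples from each unknown distribution that allows
error probability at most $\delta$ in both cases. All implied constants are universal.

\begin{theorem}[$\dchi$-versus-$\dhel$ and $\dkl$-versus-$\dhel$ identity testing]
\label{thm:id}
Let $\eps_1\le\eps_2/2$. Identity testing against $H(P,Q)>\eps_2$ has sample
complexity $\Theta(\Rid/\eps^2)$ if the `yes' case is $\dchi(P,Q)\le\eps_1^2$. It has
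sample complexity $\Theta(\Psi(rK/\ln(1/r),\Rid)/\eps^2)$ if the `yes' case is
$\dkl(P,Q)\le\eps_1^2$.
\end{theorem}

\begin{theorem}[$\dhel$-versus-$\dhel$ testing]\label{thm:hel}
Distinguishing $H(P,Q)\le\eps_1$ from $H(P,Q)>\eps_2$ has sample complexity
\[
\Theta\!\left(\frac1{(\eps_2-\eps_1)^2}\Big(R+\frac{rK}{\ln(2+rK/R)}\Big)\right),
\]
where $R=\Rid$ for identity testing and $R=\Rcl$ for closeness testing.
\end{theorem}

\begin{theorem}[$\dchi$-versus-$\dhel$ and $\dkl$-versus-$\dhel$ closeness testing]
\label{thm:cl}
Let $\eps_1\le\eps_2/2$. Closeness testing against $H(P,Q)>\eps_2$ has sample
complexity $\Theta(\Psi(rK,\Rcl)/\eps^2)$ if the `yes' case is either
$\dchi(P,Q)\le\eps_1^2$ or $\dkl(P,Q)\le\eps_1^2$.
\end{theorem}

To treat the theorems together, let $R$ be $\Rid$ or $\Rcl$ as appropriate. Put
$\bar r=0$ for $\chi^2$-tolerant identity testing, $\bar r=r/\ln(1/r)$ for KL-tolerant
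identity testing (read as $0$ if $r=0$), and $\bar r=r$ otherwise. Each theorem then
says that the complexity is $\Theta(\Psi(\bar rK,R)/\gamma^2)$. Note that $k>1$,
$\bar r\le1$ and $\Rcl\ge\Rid/2$. We write $\Xi=\Psi(K,k)$.

\subsection{Basic Estimates}

\begin{lemma}\label{lem:psi}
\emph{(a)} If $L=\max\{1,\frac14\ln(2+M/R)\}$, then $\Psi=\Psi(M,R)$ satisfies
$\Psi\ge M/(4L)$, $\Psi\gtrsim e^{2L}R$ and $\Psi^2\gtrsim e^{2L}MR$.
\emph{(b)} For $R\in\{\Rid,\Rcl\}$, we have $\bar r\,\Xi\le\Psi(\bar rK,R)\lesssim\Xi$.
\end{lemma}
\begin{proof}
We use $1+x/\ln(2+x)\gtrsim(2+x)^{3/4}$ for $x\ge0$. Part (a) follows with $x=M/R$,
because $e^{2L}\le e^2(2+x)^{1/2}$. For (b), let $x=K/k$. The left inequality follows
from $R\ge k$. For the right one, $\Psi$ increases with $M$ and
$R\le k(2+x^{3/4})$. Hence $R\lesssim\Xi$ and $\ln(2+K/R)\gtrsim\ln(2+x)$.
\end{proof}

For $\lambda,\mu\ge0$ put $z=\lambda+\mu$ and, with $0/0=0$,
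\[
d=(\sqrt\lambda-\sqrt\mu)^2,\qquad \tau=\frac{(\lambda-\mu)^2}{z},\qquad
\kappa=\lambda\ln\frac\lambda\mu-\lambda+\mu,\qquad \chi=\frac{(\lambda-\mu)^2}{\mu}.
\]
Then $d\le\tau\le2d$, $d\le|\lambda-\mu|$ and $d\le\kappa$.

Call a random variable $V$ \emph{$(v,w)$-tame} if
$\ln\E e^{\theta(V-\E V)}\le v\theta^2$ whenever $|\theta|\le1/w$. If independent
variables $V_a$ are $(v_a,w)$-tame, then $\sum\omega_aV_a$ is
$(\sum\omega_a^2v_a,\,w\max|\omega_a|)$-tame. Markov's inequality with
$\theta=\pm\min\{\sqrt{6k/v},1/w\}$ shows that a $(v,w)$-tame variable satisfies
\begin{equation}\label{eq:tail}
\Pr\big[|V-\E V|>12(\sqrt{vk}+wk)\big]\le2e^{-6k}\le\delta/100 .
\end{equation}

\begin{lemma}\label{lem:tame}
Let $X\sim\poi(\lambda)$, $Y\sim\poi(\mu)$ and
$\xi=|\sqrt X-\sqrt\lambda|+|\sqrt Y-\sqrt\mu|$. If $|V-v_0|\le G(1+\xi)+4\xi^2$ for
constants $v_0$ and $G\ge1$, then $V$ is $(CG^2,C)$-tame.
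\end{lemma}
\begin{proof}
The Chernoff bound for either tail of $X$ at the point $y$ is
$e^{-\kappa(y,\lambda)}\le e^{-(\sqrt y-\sqrt\lambda)^2}$. So
$\Pr[\xi\ge s]\le4e^{-s^2/4}$. Write $V-v_0=V_1+V_2$ with $|V_1|\le G(1+\xi)$ and
$|V_2|\le4\xi^2$. Then $V_1/G$ has sub-Gaussian tails and $V_2$ has exponential tails,
with universal constants. By the standard equivalences \cite[Sections 2.5--2.7]{Ver},
$\ln\E e^{\theta(V_1-\E V_1)}\le CG^2\theta^2$ for all $\theta$, and $V_2$ is
$(C,C)$-tame. The Cauchy--Schwarz inequality combines the two bounds.
\end{proof}

\section{Efficient Tolerant Testers}\label{sec:ub}

An \emph{atom} is a pair $a=(i,j)\in[n]\times\Sigma$. Given a parameter $m$, draw an
independent $\poi(m)$ number for each coordinate $i$, and count the symbols in
coordinate $i$ of that many initial samples of $P$. Since $P$ is a product
distribution, the counts $X_a\sim\poi(\lambda_a)$ are independent, with
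$\lambda_a=mP_i(j)$. We obtain $Y_a\sim\poi(\mu_a)$ with $\mu_a=mQ_i(j)$ in the same
way. An identity tester generates the $Y_a$ itself.

Below, $C_0$ is a sufficiently large constant, and every choice of $m$ satisfies
$m\gtrsim C_0(k+\ln n)$. So $2m$ samples suffice except with probability
$2ne^{-m/3}\le\delta/2$, in which case the tester stops. Once a data-independent
sequence is tabulated, each tester needs $O(mn+K)$ arithmetic operations and random
draws.

Put $\Gamma=m\eps^2$, $u_i=\dhel^2(P_i,Q_i)$ and $D=\sum_ad_a=2m\sum_iu_i$. By
Fact~\ref{fact:dist}, $1-H^2/2=\prod_i(1-u_i)$, and
\begin{equation}\label{eq:sum}
D\ge mH^2,\qquad D\le2mH^2\ \text{ if }H\le1,\qquad
\sum_a\kappa_a=m\dkl,\qquad\sum_a\chi_a\le m\dchi .
\end{equation}
Thus $D>\Gamma$ in the `no' case, and $D\le2r\Gamma$ in every `yes' case.

\subsection{A Statistic with Adjustable Resolution}\label{sec:stat}

For $L\ge0$ let $\bar L=\max\{1,L\}$ and define
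\[
S(z)=\sum_{j\ge0}\frac{(-Lz)^j}{(2j+1)!}=\frac{\sin\sqrt{Lz}}{\sqrt{Lz}},\qquad
b(z)=e^{-z}S(z),\qquad h(z)=1-b(z),\qquad \beta_j=\frac{(-L)^jj!}{(2j+1)!}.
\]
If $N\sim\poi(z)$ then $\E\beta_N=b(z)$. Since $(2j+1)!\ge4^j(j!)^2$ and $j+1\le2^j$,
\begin{equation}\label{eq:beta}
(j+1)|\beta_j|\le(L/2)^j/j!\le e^{L/2}.
\end{equation}
For $z\ge0$ we have $|S(z)|\le1$ and $1-Lz/6\le S(z)\le1-\min\{1,Lz\}/7$. Hence
\begin{equation}\label{eq:h}
\tfrac17\min\{1,\bar Lz\}\le h(z)\le2\min\{1,\bar Lz\}.
\end{equation}
Given counts $X,Y$ with $N=X+Y$, define
\[
Z=\frac{(X-Y)^2-N}{N-1},\qquad \psi(X,Y)=(1-\beta_{N-1})Z\qquad\text{for }N\ge2,
\]
and $Z=\psi=0$ for $N\le1$.

\begin{lemma}\label{lem:stat}
Let $X\sim\poi(\lambda)$ and $Y\sim\poi(\mu)$ be independent. Then $\psi$ has mean
$\phi=\tau\,h(z)$, and it is $\big(Ce^L(\min\{1,z^2\}+\phi),\,Ce^L\big)$-tame.
\end{lemma}
\begin{proof}
Assume $z>0$. Given $N$, the difference $X-Y$ is a sum of $N$ independent signs with
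mean $s=(\lambda-\mu)/z$. So $\E[Z\mid N]=s^2N$ for $N\ge2$. As $\beta_0=1$,
\[
\E\psi=s^2\,\E[N(1-\beta_{N-1})]=s^2z\,\E[1-\beta_N]=\tau h(z).
\]
Since $|Z|\le N$, inequality \eqref{eq:beta} gives $|\psi-Z|\le e^{L/2}$.

Suppose $z\le1$ and $|\theta|\le e^{-L/2}$. Then $|\psi|\le e^{L/2}(N+1)1_{N\ge2}$.
Using $e^x\le1+x+x^2e^{|x|}$,
\[
\ln\E e^{\theta(\psi-\phi)}\le\theta^2e^L\,\E\big[(N+1)^2e^{N+1}1_{N\ge2}\big]
\lesssim\theta^2e^Lz^2 .
\]
Suppose $z>1$, and let $\hat\tau=(X-Y)^2/N$. Then $|Z-\hat\tau|\le2$. The function
$(x^2-y^2)/\sqrt{x^2+y^2}$ equals $\rho\cos2\alpha$ in polar coordinates, so it is
$2$-Lipschitz. Thus $|\sqrt{\hat\tau}-\sqrt\tau|\le2\xi$ and
$|\psi-\tau|\le e^{L/2}+2+4\sqrt\tau\,\xi+4\xi^2$. By Lemma~\ref{lem:tame}, $\psi$ is
$(C(e^L+\tau),C)$-tame. Finally, $\tau\le7\phi$ by \eqref{eq:h}.
\end{proof}

\begin{algorithm2e}[h]
\caption{Tester with parameters $m$, $L$, weights $\omega_a>0$ and level $\Phi_*$.}
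\label{alg:test}
Obtain the counts $X_a$ and $Y_a$ for all atoms $a$\;
Compute $T=\sum_a\omega_a\psi(X_a,Y_a)$\;
Output `no' if $T\ge2\Phi_*/3$, and `yes' otherwise\;
\end{algorithm2e}

\begin{lemma}\label{lem:decide}
There is a constant $C_*$ with the following property. Let
$\Phi=\sum_a\omega_a\phi_a$. Algorithm~\ref{alg:test} errs with probability at most
$\delta$ if, for some $K_*$ and some $\omega_*\ge\max_a\omega_a$:
\begin{enumerate}
\item[(i)] $\Phi\le\Phi_*/3$ in the `yes' case and $\Phi\ge\Phi_*$ in the `no' case;
\item[(ii)] $\sum_a\omega_a^2\min\{1,z_a^2\}\le784(K_*+\omega_*\Phi)$;
\item[(iii)] $\Phi_*\ge C_*e^L(\sqrt{K_*k}+\omega_*k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stat} and (ii), $T$ has mean $\Phi$ and is
$(Ce^L(K_*+\omega_*\Phi),Ce^L\omega_*)$-tame. By \eqref{eq:tail} and (iii), except with
probability $\delta/100$,
\[
|T-\Phi|\le C\big(\Phi_*/C_*+\sqrt{\Phi\Phi_*/C_*}\big)\le\tfrac14\max\{\Phi,\Phi_*\}.
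\]
By (i), the output is then correct.
\end{proof}

\subsection{Tolerant Identity Testers}

Let $r_0=10^{-10}$. We make no attempt to optimize constants.

\begin{proposition}\label{prop:id}
Identity testing is possible with $O(\Psi(\bar rK,\Rid)/\eps^2)$ samples
\emph{(a)} for $\chi^2$ tolerance with $r\le1/4$, and \emph{(b)} for KL or Hellinger
tolerance with $r\le r_0$.
\end{proposition}
\begin{proof}
Case (b) with $r=0$ is covered by (a), so assume $r>0$ in (b). Choose $m$ so that
$\Gamma=C_0\Psi(\bar rK,\Rid)$. In case (a) take $L=0$ and $\Phi_*=3\Gamma/4$. In case
(b) take $L$ from Lemma~\ref{lem:psi}(a) with $M=\bar rK$, and $\Phi_*=\Gamma/20$. In
both cases set
\[
\mu_*=\frac\Gamma{4K},\qquad \bar\mu_a=\max\{\mu_a,\mu_*\},\qquad
\omega_a=\frac1{h(\bar\mu_a)},\qquad \omega_*=7\max\Big\{1,\frac1{\bar L\mu_*}\Big\}.
\]
Then $\omega_a\le\omega_*$ by \eqref{eq:h}. We check the conditions of
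Lemma~\ref{lem:decide} with $K_*=K$, dropping the index $a$.

\emph{Conditions (ii) and (iii).} If $z\le4\bar\mu$, then
$\omega\min\{1,z\}\le28$ by \eqref{eq:h}. If $z>4\bar\mu$, then
$|\lambda-\mu|\ge z/2$, so $\phi\ge\min\{1,z^2\}/28$. This gives (ii). Next,
$\omega_*\le7+28K/\Gamma$ and $\Gamma\ge\sqrt{Kk}$, so
$\sqrt{Kk}+\omega_*k\le29\Rid$. As $\Gamma\gtrsim C_0e^{2L}\Rid$, condition (iii) holds.

\emph{Condition (i) in case (a).} Here $h(z)=1-e^{-z}$ increases and $h(z)/z$
decreases. Since $z\ge\mu$ and $\bar\mu\ge\mu$,
\[
\omega\phi=(\lambda-\mu)^2\,\frac{h(z)}{z\,h(\bar\mu)}\le\chi .
\]
So $\Phi\le\Gamma/4$ in the `yes' case. If $z\ge\mu_*$, then $z\ge\bar\mu$ and
$\omega\phi\ge\tau\ge d$. If $z<\mu_*$, then $d<\mu_*$. Thus $\omega\phi\ge d-\mu_*$
always, and $\Phi\ge3\Gamma/4$ in the `no' case.

\emph{Condition (i) in case (b).} By \eqref{eq:h}, the same two estimates hold up to a
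factor $14$:
\[
(d-\mu_*)/14\le\omega\phi\le14\chi .
\]
So $\Phi\ge\Gamma/20$ in the `no' case. Let $U=10^{-5}/\bar r$, and note that
$U\ge r^{-1/2}\ge10^5$. Lemma~\ref{lem:psi}(a) gives $L\mu_*\ge C_0\bar r/16$, so
$\omega_*\le U$. Since $\phi\le4d$, we get $\omega\phi\le14\min\{\chi,Ud\}$.

For Hellinger tolerance this gives $\Phi\le28Ur\Gamma\le\Gamma/60$. For KL tolerance we
use
\[
\min\{\chi,Ud\}\le14\,\frac U{\ln U}\,\kappa .
\]
To prove this, let $y=\lambda/\mu$. If $y\le e^2$, then
$\chi=(1+\sqrt y)^2d\le14\kappa$. If $y>e^2$, then
$\min\{\chi,Ud\}\le\lambda\min\{y,U\}$ and $\kappa\ge\frac12\lambda\ln y$, while
$\min\{y,U\}/\ln y\le U/\ln U$. Now $\ln U\ge\frac12\ln(1/r)$ and \eqref{eq:sum} give
$\Phi\le196(U/\ln U)r\Gamma\le392\cdot10^{-5}\,\Gamma\le\Gamma/60$.
\end{proof}

\subsection{Tolerant Closeness Tester}

\begin{proposition}\label{prop:cl}
For $r\le r_0$, Hellinger-tolerant closeness testing is possible with
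$O(\Psi(rK,\Rcl)/\eps^2)$ samples.
\end{proposition}
\begin{proof}
Take $\Gamma=C_0\Psi(rK,\Rcl)$, and $L$ from Lemma~\ref{lem:psi}(a) with $M=rK$. Set
\[
\omega_a=\omega_*=1,\qquad K_*=\min\{K,2mn\},\qquad
\Phi_*=\tfrac1{28}\min\{\Gamma,L\Gamma^2/K\}.
\]
Condition (ii) of Lemma~\ref{lem:decide} holds because $\sum_az_a=2mn$.

In the `yes' case, $\Phi\le4D\le8r\Gamma\le\Phi_*/3$, since $r\le r_0$ and
$L\Gamma\ge C_0rK/4$. For the `no' case, \eqref{eq:h} gives $\phi\ge d/7$ if
$z\ge1/L$, and $\phi\ge L(\lambda-\mu)^2/7\ge Ld^2/7$ otherwise. One of these two
classes of atoms contributes at least $\Gamma/2$ to $D$. Using Cauchy--Schwarz if it
is the second class, we get $\Phi\ge\Phi_*$. This proves (i).

For (iii), let $g=\Gamma/\Rcl\gtrsim C_0e^{2L}$. It suffices to show that both
$\Gamma$ and $\Gamma^2/K$ are $\gtrsim g(k+\sqrt{K_*k})$. For $\Gamma$ this follows
from $\Rcl\ge\Rid/2$. If $k\ge K$, then $\Gamma^2/K\ge\Gamma$. If $k<K$, the definition
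of $\Rcl$ leaves two cases.
\begin{itemize}
\item[-] If $\Gamma\ge gK^{3/4}k^{1/4}$, then $\Gamma^2/K\ge g^2\sqrt{Kk}$.
\item[-] If $\Gamma\ge gK^{2/3}(nk/\eps^2)^{1/3}$, then
$\Gamma^2/K\ge g^{3/2}\sqrt{\Gamma nk}/\eps=g^{3/2}\sqrt{mnk}$.
\end{itemize}
Both bounds suffice, as $k\le K$ and $k\le mn$.
\end{proof}

\subsection{$\dhel$-vs-$\dhel$ Tester for an Arbitrary Gap}

When the thresholds are close, a constant-factor proxy for $d$ is not enough. We use
the following estimator of a square root, which is constructed in
Appendix~\ref{app:root}.

\begin{lemma}\label{lem:root}
For $L\ge1$ there is an explicit sequence $(A_j)_{j\ge0}$ with
$|A_j-\sqrt j|\le2e^{L/2}/\sqrt{j+1}$ such that, for $X\sim\poi(\lambda)$,
\[
\big|\E A_X-\sqrt\lambda\big|\le\sqrt{6/L}\,\min\{1,(L\lambda)^{-1/2}\}.
\]
\end{lemma}

\begin{lemma}\label{lem:dhat}
For independent $X\sim\poi(\lambda)$ and $Y\sim\poi(\mu)$, the statistic
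$\psi'=X+Y-2A_XA_Y$ satisfies $|\E\psi'-d|\lesssim1/L+\sqrt{d/L}$ and is
$(Ce^{2L}(1+d),C)$-tame.
\end{lemma}
\begin{proof}
Let $e(\lambda)=|\E A_X-\sqrt\lambda|$. The bias is at most
$2(\sqrt\mu\,e(\lambda)+\sqrt\lambda\,e(\mu)+e(\lambda)e(\mu))$. By
Lemma~\ref{lem:root}, the last product is at most $6/L$, and
$\sqrt\mu\,e(\lambda)\le(\sqrt\lambda+\sqrt d)e(\lambda)\lesssim1/L+\sqrt{d/L}$. The
middle term is symmetric.

Let $\hat d=(\sqrt X-\sqrt Y)^2$. Both $\sqrt{X/(Y+1)}$ and $\sqrt{Y/(X+1)}$ are at most
$1+\sqrt{\hat d}$, so $|\psi'-\hat d|\lesssim e^L(1+\sqrt{\hat d})$. Also
$|\sqrt{\hat d}-\sqrt d|\le\xi$. Hence $|\psi'-d|\le Ce^L(1+\sqrt d)(1+\xi)+\xi^2$, and
Lemma~\ref{lem:tame} applies.
\end{proof}

\begin{proposition}\label{prop:gap}
For all $\eps_1<\eps_2\le1$, Hellinger-tolerant closeness testing is possible with
$O(\Xi/\gamma^2)$ samples.
\end{proposition}
\begin{proof}
The distance $H$ is not an additive function of the coordinates, so we first
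transform it. Let $F(u)=-\ln(1-u)$ on $[0,1/2]$, and extend $F$ to $\mathbb R$ by its
tangent lines at the two endpoints. Then $1\le F'\le2$, and $F'$ is $4$-Lipschitz. Put
$B=\sum_iF(u_i)$ and $B_j=-\ln(1-\eps_j^2/2)$ for $j=1,2$. We have $D\le2mB$, and
\begin{equation}\label{eq:B}
\eps^2/2\le B_2\le\min\{\eps^2,\ln2\},\qquad \eps\gamma/2\le B_2-B_1\le2\eps\gamma .
\end{equation}
If all $u_i\le1/2$, then $B=-\ln(1-H^2/2)$. Otherwise $H>1$ and $B>\ln2$. So $B\le B_1$
in the `yes' case and $B>B_2$ in the `no' case.

Take $m=C_0\Xi/\gamma^2$, and $L$ from Lemma~\ref{lem:psi}(a) with $(M,R)=(K,k)$. The
tester computes
\[
\hat u_i=\frac1{2m}\sum_{j\in\Sigma}\psi'(X_{ij},Y_{ij}),\qquad
\hat B=\sum_iF(\hat u_i),
\]
and outputs `no' if and only if $\hat B>(B_1+B_2)/2$.

Let $\bar u_i=\E\hat u_i$, $\Delta_i=\hat u_i-\bar u_i$ and
$\eta=\sqrt{\Xi/m}=\gamma/\sqrt{C_0}$. By Taylor's theorem,
\begin{equation}\label{eq:taylor}
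|\hat B-B|\le2\sum_i|\bar u_i-u_i|+\Big|\sum_iF'(\bar u_i)\Delta_i\Big|
+2\|\Delta\|_2^2 .
\end{equation}
By Lemma~\ref{lem:dhat} and Cauchy--Schwarz, the first term is
$\lesssim(K/L+\sqrt{KD/L})/m\lesssim\eta^2+\eta\sqrt B$.

For any fixed coefficients $|\sigma_i|\le2$, the sum $\sum_i\sigma_i\Delta_i$ is
$(Ce^{2L}(K+D)/m^2,\,C/m)$-tame. By \eqref{eq:tail} and Lemma~\ref{lem:psi}(a), except
with probability $\delta/100$,
\[
\Big|\sum_i\sigma_i\Delta_i\Big|\lesssim\frac{\sqrt{e^{2L}k(K+D)}+k}m
\lesssim\frac{\Xi+\sqrt{\Xi D}}m\lesssim\eta^2+\eta\sqrt B .
\]
This bounds the second term of \eqref{eq:taylor}. For the third term, let the
$\sigma_i$ be independent uniform signs. For each fixed $\Delta$, the Paley--Zygmund
inequality gives $|\sum_i\sigma_i\Delta_i|\ge\|\Delta\|_2/2$ with probability at least
$3/16$. Therefore $\|\Delta\|_2\lesssim\eta^2+\eta\sqrt B$ except with probability
$(16/3)\delta/100$.

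Altogether, with probability at least $1-\delta/10$,
\[
|\hat B-B|\le\mathrm{err}(B):=C(\eta^2+\eta\sqrt B+\eta^2B).
\]
For large $C_0$, \eqref{eq:B} shows that
$\mathrm{err}(B_2)<\eps\gamma/4\le(B_2-B_1)/2$, and that $B-\mathrm{err}(B)$ increases
on $[B_2,\infty)$. So the output is correct in both cases.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:id}--\ref{thm:cl}]
A Hellinger-tolerant tester is also KL- and $\chi^2$-tolerant, and a closeness tester
is also an identity tester. Propositions~\ref{prop:id} and~\ref{prop:cl} cover
$\chi^2$-tolerant identity testing and all cases with $r\le r_0$. In the remaining
cases $\bar r\gtrsim1$, so Proposition~\ref{prop:gap} and Lemma~\ref{lem:psi}(b) give
the claim.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We first map Poisson intensities to product distributions. Let
$\Sigma=\{0,\dots,\ell-1\}$. In this section the atoms are the $K_0=n(\ell-1)\ge K/2$
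pairs $(i,j)$ with $j\ne0$. Fix a number of samples $m$, and again let
$\Gamma=m\eps^2$.

\begin{definition}
For $\lambda\in[0,\infty)^{K_0}$, a sample of the product distribution $P^\lambda$ is
drawn as follows. For each atom $(i,j)$, put $\poi(\lambda_{ij}/m)$ balls labeled $j$
into urn $i$, independently. Coordinate $i$ is the label of a uniformly random ball of
urn $i$, or $0$ if the urn is empty.
\end{definition}

With $s_i=\sum_j\lambda_{ij}/m$, we have $P_i^\lambda(0)=e^{-s_i}$ and
$P_i^\lambda(j)=\frac{1-e^{-s_i}}{s_i}\cdot\frac{\lambda_{ij}}m$. Independent counts
$X_a\sim\poi(\lambda_a)$ suffice to simulate $m$ samples of $P^\lambda$: assign each
ball to one of $m$ rounds uniformly at random.

\begin{lemma}\label{lem:embed}
Let $P=P^\lambda$ and $Q=P^\mu$.
\begin{enumerate}
\item[(a)] $H^2\le\sum_ad_a/m$, \ $\dkl\le\sum_a\kappa_a/m$, \ and
$\dchi\le\exp(\sum_a\chi_a/m)-1$.
\item[(b)] If $\sum_{a:\lambda_a=0}\mu_a\ge8\Gamma$, and
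$\sum_{j:\lambda_{ij}>0}\mu_{ij}\le m/10$ for every $i$, then $H>\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bounds in (a) hold for the Poisson vectors with means $\lambda/m$ and $\mu/m$. They
pass to $P$ and $Q$ by the data processing inequality.

For (b), let $E_i=\{j\neq0:\lambda_{ij}=0\}$ and $e_i=\sum_{j\in E_i}\mu_{ij}/m$. Under
$Q$, urn $i$ is nonempty and has only labels from $E_i$ with probability at least
$e^{-1/10}(1-e^{-e_i})\ge0.9(1-e^{-e_i})$. Since $P_i(E_i)=0$, Cauchy--Schwarz gives
\[
\BC^2\le Q(\mathrm{supp}\,P)\le\prod_i(0.1+0.9e^{-e_i})\le0.1+0.9e^{-8\eps^2}.
\]
The last step uses $(0.1+0.9x)(0.1+0.9y)\le0.1+0.9xy$ for $x,y\in[0,1]$. By concavity,
$0.9(1-e^{-8\eps^2})\ge0.77\min\{1,4\eps^2\}>\eps^2-\eps^4/4$. Thus $\BC<1-\eps^2/2$.
\end{proof}

\begin{lemma}\label{lem:lecam}
Let $k\le K_0$. Consider two random instances whose unknown distributions are built as
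above from intensities drawn i.i.d.\ over the atoms. For identity testing, $Q$ is fixed
and common to both. Suppose the first is a `yes' instance and the second a `no'
instance, each except with probability $\delta/100$. Suppose also that the two laws of
the Poisson counts at one atom have affinity at least $1-k/(400K_0)$. Then $m$ samples
do not suffice.
\end{lemma}
\begin{proof}
The two laws of all the counts have squared affinity at least
$e^{-k/100}=\delta^{1/100}$. Their total variation distance is therefore at most
$\sqrt{1-\delta^{1/100}}$. A tester would force this distance to be at least
$1-2.02\delta$, which is larger for every $\delta\le1/3$.
\end{proof}

\begin{lemma}\label{lem:two}
Hellinger-tolerant testing needs $\Omega(k/\gamma^2)$ samples, and each of our problems
needs $\Omega(k/\eps^2)$ samples.
\end{lemma}
\begin{proof}
Let $Q$ be the point mass at $0^n$. Let $P_\theta$ give probability $\cos^2\theta$ to
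$0^n$ and $\sin^2\theta$ to $10^{n-1}$, so that $H(P_\theta,Q)=2\sin(\theta/2)$. Choose
$\theta_1$ and $\theta_2$ so that this distance is $\eps_1$ and $\eps_2+\gamma/10$,
respectively. Then $\theta_2-\theta_1\le1.4\gamma$, so
$\BC(P_{\theta_1},P_{\theta_2})=\cos(\theta_2-\theta_1)\ge e^{-C\gamma^2}$. By
Fact~\ref{fact:dist}, a tester needs $e^{-2Cm\gamma^2}\le4\delta(1-\delta)$, which
gives $m\gtrsim k/\gamma^2$. The second claim is the case $\eps_1=0$.
\end{proof}

\subsection{The Hard Priors}

\begin{lemma}\label{lem:prior}
Let $L\ge0$ be an integer, and put
\[
J=2000,\qquad \Lambda=\frac{L+1}{1000},\qquad t=\frac{\Lambda}{J(L+1)^2},\qquad
x_j=j^2t\quad(1\le j\le L).
\]
Let $y_0=\zeta t$ with $0<\zeta\le1/100$. There are laws $\nu_0,\nu_1$ of a pair
$(y,v)\in\{y_0,x_1,\dots,x_L\}\times\{0,1,J\}$ with the following properties.
\begin{enumerate}
\item[(a)] Under both laws, $\Pr[y=x_j]\le2\zeta^2/j^4$ and $\E[v\mid y]=1$.
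\item[(b)] Given $y=y_0$, we have $v=1$ under $\nu_0$. Under $\nu_1$, we have $v=J$ with
probability $1/J$ and $v=0$ otherwise.
\item[(c)] For $b\in\{0,1\}$, let $\Pi_b$ be the mixture of $\poi(vy)\otimes\poi(y)$
over $(y,v)\sim\nu_b$. Let $\Pi_*=\poi(\Lambda)^{\otimes2}$. Then
$\Upsilon:=\sum(\Pi_1-\Pi_0)^2/\Pi_*\lesssim y_0^4\,10^{-L}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_L$ be the Lagrange basis polynomials for the nodes $x_j$. Since
$0<y_0<x_1$,
\[
|e_j(y_0)|\le\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2(L!)^2}{(L-j)!\,(L+j)!}\le2 .
\]
Let $\rho$ be the signed measure with mass $1$ at $y_0$ and mass
$-e_j(y_0)(y_0/x_j)^2$ at $x_j$. Interpolating $y^{p-2}$ shows that $\int y^p\,d\rho=0$
for $2\le p\le L+1$. Also $\|\rho\|\ge1$ and $\int y^2\,d|\rho|\le(2L+1)y_0^2$.

Let $\vartheta$ be the law with mass $1/J$ at $J$ and the rest at $0$. It has mean $1$
and variance $J-1$. Under both laws, draw $y$ from $|\rho|/\|\rho\|$. Under $\nu_1$,
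draw $v\sim\vartheta$ if $\rho(y)>0$, and set $v=1$ otherwise. Under $\nu_0$, reverse
these two rules. Then (a) and (b) hold.

For (c), note that $(vy,y)\in[0,\Lambda]^2$. For a polynomial $G$,
\[
I(G):=\int G(vy,y)\,d(\nu_1-\nu_0)
=\frac1{\|\rho\|}\int\big(\E_\vartheta G(vy,y)-G(y,y)\big)\,d\rho(y).
\]
This vanishes if $G$ has total degree at most $L+1$. Indeed, a monomial
$v^iy^{i+j}$ is annihilated by the inner difference if $i\le1$, and by $\rho$ if
$i\ge2$. For $G_{ij}(\lambda,\mu)=(\lambda-\Lambda)^i(\mu-\Lambda)^j$, a second-order
Taylor expansion in $\lambda$ gives
\[
|I(G_{ij})|\le J(L+1)\,y_0^2\,i^2\Lambda^{i+j-2}\lesssim y_0^2\,i^2\Lambda^{i+j}.
\]
The Poisson mass functions satisfy
$\sum\poi(\lambda)\poi(\lambda')/\poi(\Lambda)
=e^{(\lambda-\Lambda)(\lambda'-\Lambda)/\Lambda}$.
Expanding the exponentials,
\[
\Upsilon=\sum_{i,j\ge0}\frac{I(G_{ij})^2}{i!\,j!\,\Lambda^{i+j}}
\lesssim y_0^4\sum_{p\ge L+2}\frac{p^4(2\Lambda)^p}{p!}
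\le y_0^4\sum_{p\ge L+2}\Big(\frac{32e}{1000}\Big)^p\le y_0^4\,10^{-L}.\qedhere
\]
\end{proof}

We call an atom with $y\ne y_0$ a \emph{spike}. By (a), under both laws,
\begin{equation}\label{eq:spike}
\Pr[\text{spike}]\le3\zeta^2,\qquad \E[y\,1_{\text{spike}}]\le4\zeta y_0,\qquad
\E[\sqrt y\,1_{\text{spike}}]\le3\zeta^{3/2}\sqrt{y_0}.
\end{equation}
By (c) and Cauchy--Schwarz, $\dtv(\Pi_0,\Pi_1)\le\sqrt\Upsilon$. So the two laws of the
first count have affinity at least $1-Cy_0^2\,3^{-L}$.

\subsection{Hardness of Tolerant Identity and Closeness Testing}

We use the following Chernoff bound. A sum of independent variables in $[0,w]$ with
total mean at most $s/6$ exceeds $s$ with probability at most $2^{-s/w}$.

\begin{proposition}\label{prop:lb}
Each problem in Theorems~\ref{thm:id}--\ref{thm:cl} needs
$\Omega(\Psi(\bar rK,R)/\eps^2)$ samples.
\end{proposition}
\begin{proof}
We fix a small constant $c_1$, then a large constant $C_2$, and then a large constant
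$C_1$. If $K<C_1k$, then $\Psi(\bar rK,R)\lesssim k$ and Lemma~\ref{lem:two} suffices.
So assume $K\ge C_1k$.

Let $M=\bar rK$ and $x=M/R$. Set
\[
(L,\Gamma)=\begin{cases}(0,\ c_1R)&\text{if }x<C_2,\\
\big(\lceil2\ln(2+x)\rceil,\ c_1M/L\big)&\text{if }x\ge C_2.\end{cases}
\]
In both cases $\Gamma$ is at least a constant times $\Psi(M,R)$, and
\begin{equation}\label{eq:par}
\Gamma/(L+1)\ge c_1\sqrt{Kk},\qquad g:=\Gamma/R\le c_1e^{L/2}.
\end{equation}
We show that $m=\Gamma/\eps^2$ samples do not suffice. We ignore the rounding of $m$,
which changes $\Gamma$ by a factor of at most $2$.

\emph{The instances.} Apply Lemma~\ref{lem:prior} with $y_0=10\Gamma/K_0$. Then
$\zeta\lesssim c_1$, so we may assume $\zeta\le10^{-4}$. If $L>0$, then moreover
$c_1\bar r\le\zeta\lesssim c_1\bar r$. Each atom independently draws $(y,v)$, from
$\nu_0$ for the `yes' instance and from $\nu_1$ for the `no' instance.
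\begin{itemize}
\item[-] For identity testing, set $(\lambda_a,\mu_a)=(vy,y_0)$.
\item[-] For closeness testing, make the atom a \emph{decoy} with probability
$p_*=\min\{\frac1{100},\frac m{200\ell\Lambda}\}$. Set
$(\lambda_a,\mu_a)=(\Lambda,\Lambda)$ for a decoy, and $(\lambda_a,\mu_a)=(vy,y)$
otherwise.
\end{itemize}
Let $P=P^\lambda$ and $Q=P^\mu$. We verify the hypotheses of Lemma~\ref{lem:lecam}.

\emph{Affinity.} For identity testing, $R\le2\sqrt{Kk}$. By \eqref{eq:par}, $K_0$ times
the affinity deficit at one atom is
\[
\lesssim(\Gamma^2/K)\,3^{-L}\lesssim g^2\,3^{-L}k\le c_1^2k .
\]
For closeness testing, the counts at an atom have law $(1-p_*)\Pi_b+p_*\Pi_*$. The
affinity deficit is at most the $\chi^2$ divergence, which is at most $\Upsilon/p_*$.
Also $R$ is at most twice the minimum in \eqref{eq:R}. Therefore
\[
\frac{K_0\Upsilon}{p_*}
\lesssim10^{-L}\Big(\frac{\Gamma^4}{K^3}+\frac{(L+1)\Gamma^3\eps^2}{nK^2}\Big)
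\lesssim10^{-L}\big(g^4+(L+1)g^3\big)k\lesssim c_1^3k .
\]
Both bounds are below $k/400$ for small $c_1$.

\emph{The `no' instance is far.} With probability at least $0.98$, an atom has
$(\lambda_a,\mu_a)=(0,y_0)$. By Hoeffding's inequality, at least $0.8K_0$ atoms do so,
except with probability $e^{-0.06K_0}$. Then $\sum_{a:\lambda_a=0}\mu_a\ge8\Gamma$.

Next, $(\ell-1)y_0\le10m$. By \eqref{eq:spike}, the sum
$\sum_{j:\lambda_{ij}>0}\mu_{ij}$ has mean at most $10m(1/J+4\zeta)+m/200\le m/60$, and
its terms are at most $\Lambda$. So it is at most $m/10$ for all $i$, except with
probability $n2^{-m/(10\Lambda)}$. By \eqref{eq:par}, $m/\Lambda\ge c_1\sqrt{Kk}$. For
large $C_1$ the two failure probabilities add up to at most $\delta/100$. Now apply
Lemma~\ref{lem:embed}(b).

\emph{The `yes' instance is close.} If $L=0$, then $P=Q$. So let $L>0$. Define the cost
of an atom to be $\chi_a$ for closeness testing, $d_a$ for Hellinger-tolerant identity
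testing, and $\kappa_a$ for KL-tolerant identity testing. By Lemma~\ref{lem:embed}(a)
and Fact~\ref{fact:dist}, a total cost of at most $r\Gamma/2=m\eps_1^2/2$ makes $(P,Q)$
a `yes' instance.

Only spikes have nonzero cost. A spike with $y=x_j$ costs at most $J^2x_j$ in the first
two cases. In the KL case it costs at most $J^2x_j\ln(j^2/\zeta)$. By
Lemma~\ref{lem:prior}(a), the expected total cost is $\lesssim\zeta\Gamma$ in the first
two cases and $\lesssim\zeta\ln(1/\zeta)\Gamma$ in the third. Since
$\zeta\lesssim c_1\bar r$, the definition of $\bar r$ makes this at most $r\Gamma/12$
for small $c_1$.

Since $\zeta\ge c_1\bar r$, each cost is at most $w=C'L^2r/\bar r$, where $C'$ depends
only on $c_1$. Using $\bar r^2K=x^2R^2/K\ge x^2k$, we get
\[
\frac{r\Gamma}{2w}=\frac{c_1\bar r^2K}{2C'L^3}\ge\frac{c_1x^2}{2C'L^3}\,k\ge20k
\]
for large $C_2$. So the total cost exceeds $r\Gamma/2$ with probability at most
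$2^{-20k}\le\delta/100$.
\end{proof}

\subsection{Hardness of $\dhel$-vs-$\dhel$ Testing for a Small Gap}

We now use the same priors with a much heavier reference distribution. The affinity of
$P$ and $Q$ is then governed by $\sum_a\sqrt{\lambda_a}$.

\begin{proposition}\label{prop:lbgap}
There is a constant $c_2>0$ such that Hellinger-tolerant identity testing needs
$\Omega(\Xi/\gamma^2)$ samples whenever $\gamma\le c_2\eps$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:two} we may assume $K\ge C_1k$ for a large constant $C_1$. Apply
Lemma~\ref{lem:prior} with $L=\lceil2\ln(2+K/k)\rceil$ and $\zeta=1/100$, so that $y_0$
is of order $1/L$. Put
\[
m=\lfloor K_0y_0/(10\gamma)^2\rfloor\gtrsim\Xi/\gamma^2,\qquad
\sigma=\sqrt{K_0y_0/m}\in[10\gamma,20\gamma].
\]
Let $P=P^\lambda$, where $\lambda_a=vy$ with $(y,v)$ drawn independently for each atom,
from $\nu_0$ (`yes') or from $\nu_1$ (`no'). The affinity condition of
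Lemma~\ref{lem:lecam} holds because $K3^{-L}\le k^2/K\le k/C_1$.

By Lemma~\ref{lem:prior} and \eqref{eq:spike}, $\E\sqrt{\lambda_a/y_0}$ is at least
$0.9$ under $\nu_0$ and at most $0.1$ under $\nu_1$. Also $\E\lambda_a\le2y_0$ under
both. Let $G=K_0^{-1}\sum_a\sqrt{\lambda_a/y_0}$. Since $\lambda_a/y_0\lesssim L^2$,
Hoeffding's inequality shows that, except with probability
$2e^{-cK/L^4}\le\delta/100$,
\begin{equation}\label{eq:G}
\sum_is_i\le3\sigma^2,\qquad G\ge0.8\ \text{ under }\nu_0,\qquad
G\le0.2\ \text{ under }\nu_1 .
\end{equation}

Each coordinate of $Q$ puts mass $1-\alpha$ on the symbol $0$ and spreads mass $\alpha$
evenly over the other symbols. To choose $\alpha$, put
\[
B_0=-\frac n2\ln(1-\alpha),\qquad V=\sqrt{\frac{n\alpha}{1-\alpha}},\qquad
\bar B=\frac{B_1+B_2}2\in\Big[\frac{\eps^2}4,\ \ln2\Big],
\]
with $B_1,B_2$ as in \eqref{eq:B}. We have $V^2=n(e^{2B_0/n}-1)$, so
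$2B_0\le V^2\le11B_0$ for $B_0\le2\ln2$. For small $c_2$ we have $\sigma\le\eps/5$. By
continuity, there is then an $\alpha$ with $B_0\in[\bar B,2\bar B]$ and
$B_0-V\sigma/2=\bar B$. For this $\alpha$ we have $V\ge\eps/\sqrt2$ and
$\alpha/(1-\alpha)\le16$.

Now
\[
\BC(P_i,Q_i)=\sqrt{1-\alpha}\,\Big(e^{-s_i/2}+w_i\sqrt{\tfrac{1-e^{-s_i}}{s_i}}\Big),
\qquad w_i=\sqrt{\frac\alpha{1-\alpha}}\ \sum_j\sqrt{\frac{\lambda_{ij}}{(\ell-1)m}} .
\]
Cauchy--Schwarz gives $w_i^2\le16s_i$, and \eqref{eq:G} gives $s_i\le1$. So the
logarithm of the bracket is $w_i+O(s_i)$. As $\sum_iw_i=V\sigma G$,
\[
-\ln\BC(P,Q)=B_0-V\sigma G+O(\sigma^2)=\bar B+V\sigma\big(\tfrac12-G\big)+O(\sigma^2).
\]
For small $c_2$, the quantity $0.3V\sigma$ exceeds the error term by at least
$0.2\eps\sigma\ge2\eps\gamma$. By \eqref{eq:G} and \eqref{eq:B}, $-\ln\BC(P,Q)$ is below
$B_1$ under $\nu_0$ and above $B_2$ under $\nu_1$. That is, $H<\eps_1$ in the first case
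and $H>\eps_2$ in the second. Lemma~\ref{lem:lecam} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:id}--\ref{thm:cl}]
Proposition~\ref{prop:lb} proves Theorems~\ref{thm:id} and~\ref{thm:cl}, and also
Theorem~\ref{thm:hel} when $\gamma>c_2\eps$. For $\gamma\le c_2\eps$, use
Proposition~\ref{prop:lbgap} and Lemma~\ref{lem:psi}(b), and recall that closeness
testing is at least as hard as identity testing.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:root}}\label{app:root}

Let $S$ and $b$ be as in Section~\ref{sec:stat}, and put $a_j=L^j/(2j+1)!$. For
$s\ge0$ we have $S(-s)=\sum_ja_js^j$ and $b(-s)=e^sS(-s)\ge1+Ls/6$. For $\lambda>0$
define
\[
f(\lambda)=\frac\lambda\pi\int_0^\infty\frac{1-b(\lambda)/b(-s)}{\lambda+s}\,
\frac{ds}{\sqrt s}.
\]
Since $\frac1\pi\int_0^\infty\frac{ds}{(\lambda+s)\sqrt s}=\lambda^{-1/2}$,
\[
|f(\lambda)-\sqrt\lambda|\le\frac{|b(\lambda)|}\pi\int_0^\infty
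\frac{ds}{(1+Ls/6)\sqrt s}=\sqrt{6/L}\,|b(\lambda)|
\le\sqrt{6/L}\,\min\{1,(L\lambda)^{-1/2}\}.
\]
It remains to write $f(\lambda)$ as $\E A_X$. We have
\begin{align*}
e^\lambda\,\frac{1-b(\lambda)/b(-s)}{\lambda+s}
&=\frac{e^\lambda-e^{-s}}{\lambda+s}
 +\frac{e^{-s}}{S(-s)}\cdot\frac{S(-s)-S(\lambda)}{\lambda+s}\\
&=\int_0^1e^{(1-v)\lambda-vs}\,dv
 +\frac{e^{-s}}{S(-s)}\sum_{j\ge1}(-\lambda)^{j-1}\sum_{i\ge0}a_{i+j}s^i .
\end{align*}
Multiply by $\lambda/(\pi\sqrt s)$ and integrate over $s$. Below, $\Gamma(\cdot)$ is
the Gamma function. The first term gives
\[
\lambda\int_0^1\frac{e^{(1-v)\lambda}}{\sqrt{\pi v}}\,dv
=\sum_{j\ge1}\frac{\lambda^j}{\Gamma(j+1/2)} .
\]
The second term gives $\sum_{j\ge1}(-1)^{j-1}I_j\lambda^j$, where
\[
I_j=\frac1\pi\int_0^\infty\frac{\sum_ia_{i+j}s^i}{S(-s)}\,\frac{e^{-s}\,ds}{\sqrt s}.
\]
Since $a_{i+j}\le a_ia_j$, we have $0\le I_j\le a_j$. This also justifies exchanging
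the sums and integrals. Hence $f(\lambda)=\E A_X$ for
\[
A_0=0,\qquad A_j=\frac{j!}{\Gamma(j+1/2)}+(-1)^{j-1}j!\,I_j\quad(j\ge1).
\]
At $\lambda=0$ the estimator is exact.

By log-convexity of the Gamma function,
$\sqrt j\le j!/\Gamma(j+1/2)\le\sqrt{j+1/2}$. By \eqref{eq:beta},
$j!\,I_j\le|\beta_j|\le e^{L/2}/(j+1)$. Therefore
$|A_j-\sqrt j|\le2e^{L/2}/\sqrt{j+1}$. \qed

\end{document}
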